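\documentclass[a4paper,10pt,openany]{amsbook}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{chapter}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\Log}{Log}

\title{Construction of Polar Codes in Polylogarithmic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frontmatter
\maketitle

\chapter*{Abstract}
Ar{\i}kan's polar codes are specified by selecting the reliable ones among $N$ subchannels, whose output alphabets grow exponentially in $N$.
Density evolution evaluates the subchannels recursively, but it has to be quantized, and the known error bounds need a number of levels which is polynomial in the inverse of the error.
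In this paper, we show that the symmetric capacity and the Bhattacharyya parameter of any prescribed subchannel can be computed deterministically, with error $\epsilon$, in time polynomial in $\log N$ and $\log(1/\epsilon)$.
This holds for every discrete memoryless channel and every fixed kernel, linear or not.
For Ar{\i}kan's kernel, we further obtain relative error $\epsilon$ for all subchannels, however reliable they are.
The time is polynomial in $\log N$ and $\log(1/\epsilon)$ for the Bhattacharyya parameter, and in $\log N$ and $1/\epsilon$ for the error probability.
In the latter case, $1/\epsilon$ cannot be replaced by $\log(1/\epsilon)$ unless $\mathrm{P}=\mathrm{NP}$.
As a consequence, at every rate, one can decide in polylogarithmic time whether a variable is frozen in a polar code whose union bound is within a factor $1+\epsilon$ of the minimum.

\tableofcontents

\mainmatter
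\chapter{Introduction}
\section{Overview}
Polar codes~\cite{Ari} of blocklength $N$ are encoded and decoded with $O(N\log N)$ operations.
Before they can be used, one has to know which of the $N$ subchannels are reliable.
Mori and Tanaka~\cite{Mori}, \cite{MT} showed that density evolution~\cite{RU} answers this question with $O(N)$ convolutions of densities.
As pointed out in~\cite[Chapter~4]{Mori}, this count treats a convolution as one operation.
The exact densities are far too large to store, and the effect of quantizing them was left open there.

A single subchannel is reached by only $O(\log N)$ convolutions.
One may therefore ask whether it can be evaluated accurately in time polynomial in $\log N$, with all costs counted.
This is easy for the erasure channel, whose densities have one parameter.
We show that it is possible for every channel.

\section{Channel Model and Construction Problem}
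\subsection{Channel model}
Fix an alphabet $\mathcal{X}$ of size $q\ge2$ and a bijection $g:\mathcal{X}^\ell\to\mathcal{X}^\ell$, $\ell\ge2$, called the kernel.
The subchannels of a discrete memoryless channel (DMC) $W:\mathcal{X}\to\mathcal{Y}$ are
\begin{equation*}
W^{(i)}(y_0^{\ell-1},u_0^{i-1}\mid u_i):=\frac1{q^{\ell-1}}\sum_{u_{i+1}^{\ell-1}}\prod_{j=0}^{\ell-1}W\bigl(y_j\mid g(u_0^{\ell-1})_j\bigr),
\qquad i=0,\dotsc,\ell-1.
\end{equation*}
Let $N:=\ell^n$.
For an index $i\in\{0,\dotsc,N-1\}$ with $\ell$-ary expansion $b_1\dotsm b_n$, let $W_n^{\langle i\rangle}:=W^{(b_1)\dotsm(b_n)}$.
\textit{Ar{\i}kan's kernel} is $g(u_0,u_1)=(u_0+u_1,u_1)$ on $\mathbb{F}_2$.

The symmetric capacity $I(W)\in[0,1]$ is the mutual information under the uniform input, in base $q$.
The Bhattacharyya parameter and, for a binary-input DMC (B-DMC), the error probability are
\begin{align*}
Z(W)&:=\frac1{q(q-1)}\sum_{x\ne x'}\sum_y\sqrt{W(y\mid x)W(y\mid x')},\\
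P_e(W)&:=\frac12\sum_y\min\{W(y\mid0),W(y\mid1)\}.
\end{align*}

\subsection{Construction problem}
A polar code is specified by the set $\mathcal{A}\subseteq\{0,\dotsc,N-1\}$ of information variables.
In the binary case, its error probability under successive cancellation decoding, averaged over the frozen values, is at most
\begin{equation}\label{eq:union}
U(\mathcal{A}):=\sum_{i\in\mathcal{A}}P_e(W_n^{\langle i\rangle})\le\sum_{i\in\mathcal{A}}Z(W_n^{\langle i\rangle}).
\end{equation}
For a given $|\mathcal{A}|$, the criterion of Mori and Tanaka minimizes the first sum, and that of Ar{\i}kan minimizes the second.

Both criteria need high precision.
If the sum is to be below a constant at a positive rate, its terms are $O(1/N)$ on average.
At a fixed rate below $I(W)$, the largest terms for Ar{\i}kan's kernel are $2^{-N^{1/2+o(1)}}$~\cite{AT}.

\section{Preview of Construction Methods}
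Ar{\i}kan~\cite{Ari} proposed Monte-Carlo estimation, in which one sample involves $N$ channel uses.
The Gaussian approximation~\cite{Tri} is fast, but its error is not controlled.

Tal and Vardy~\cite{TV} made quantized density evolution rigorous by replacing each subchannel with a degraded or upgraded channel with $k$ outputs.
The method was further analyzed in~\cite{PHTT}, \cite{GX}, and extended to $q$-ary inputs in~\cite{GYB}.
A constant $k$ is enough to obtain some good code at a fixed gap to capacity.
High precision is expensive, however.
The worst-case loss of capacity in one degradation is of order $k^{-2/(q-1)}$, the upper bound being due to Kartowsky and Tal~\cite{KT} and the lower bound to Tal~\cite{Tal}.
Hence these guarantees need $N^{\Omega(1)}$ outputs for error $1/N$, and superpolynomially many for error $2^{-\sqrt N}$.

Mondelli, Hassani and Urbanke~\cite{MHU} used a partial order to reduce the number of subchannels to be evaluated to roughly $N/\log^{3/2}N$.
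This does not change the cost of one evaluation.
To our knowledge, no algorithm polynomial in $\log N$ was known even for the binary symmetric channel and additive error $1/N$.

\section{Contribution of the Paper}
\subsection{Evaluation of subchannels}
We replace degradation by quadrature.
The compressed channel is neither degraded nor upgraded, so that the lower bound of~\cite{Tal} does not apply to it.
With $O(\log^{2q-2}(N/\epsilon))$ outputs at every step, we obtain $I(W_n^{\langle i\rangle})$ and $Z(W_n^{\langle i\rangle})$ within $\epsilon$ in time polynomial in $\log(N/\epsilon)$ (Theorem~\ref{thm:add}).

For Ar{\i}kan's kernel, we obtain $\ln Z(W_n^{\langle i\rangle})$ within $\epsilon$, again in time polynomial in $\log(N/\epsilon)$.
We obtain $\ln P_e(W_n^{\langle i\rangle})$ within $\epsilon$ in time polynomial in $\log N$ and $1/\epsilon$ (Theorem~\ref{thm:rel}).
The difference between the two is genuine, since computing polynomially many digits of $P_e$ is NP-hard (Theorem~\ref{thm:hard}).

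\subsection{Construction of polar codes}
For every dimension, we give a binary polar code which minimizes $U$ up to a factor $\mathrm{e}^\epsilon$ and whose information set has a polylogarithmic-time membership test.
Besides the channel and $\epsilon$, the code is described by $n$ bits.
For a prescribed approximate rate, these bits are found in randomized polylogarithmic time (Theorem~\ref{thm:con}).
For polarizing matrices over prime fields, we also list the whole information set for a polynomially small threshold, as a union of intervals, in time $N^{1-c}$ (Theorem~\ref{thm:sub}).

\subsection{Origin of the techniques}
Reducing the support of a measure by matching moments in small cells is the recombination method of Litterer and Lyons~\cite{LL}.
That positive matrices preserve complex neighborhoods of the positive cone underlies the analyticity theorems of Ruelle~\cite{Rue} and of Han and Marcus~\cite{HM}.
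Complex analysis has also been applied to polarization in~\cite{XWB}.
The recursion in Proposition~\ref{prop:tail} is the one which Ar{\i}kan and Telatar~\cite{AT} use as an upper bound.
We show that it becomes almost exact while the Bhattacharyya parameter is still large enough to be computed directly.

\section{Organization of the Paper}
Chapter~\ref{chap:quad} treats additive error for arbitrary kernels.
Chapter~\ref{chap:rel} treats relative error for Ar{\i}kan's kernel, and the hardness result.
Chapter~\ref{chap:con} applies them to construction.

\section{Notations and Useful Facts}
A DMC is given as a finite table of rational numbers, and $s$ denotes the number of bits of the table.
Time means the number of bit operations.
Algorithms are deterministic unless otherwise stated.
Implied constants and the polynomials $\poly(\cdot)$ may depend on $q$ and $\ell$.
The error $\epsilon\le1/2$ is a power of $1/2$.

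For $v\in\mathbb{R}_+^q$, let $|v|:=\sum_xv_x$.
Inequalities between vectors are componentwise, and $v\circ(1+\zeta)$ is the vector with components $v_x(1+\zeta_x)$.
The principal logarithm satisfies $|\Log(1+\zeta)|\le\ln2$ for $|\zeta|\le1/2$.

Elementary functions, and real roots of rational polynomials~\cite{BPR}, can be approximated in time polynomial in the input size and the number of digits.
We also use the algorithmic form of Carath\'eodory's theorem, which amounts to finding a vertex of a polyhedron.
\begin{proposition}\cite{Sch}\label{prop:car}
Given $p_1,\dotsc,p_k\in\mathbb{Q}^r$ and rational $a_1,\dotsc,a_k\ge0$, one can find in polynomial time rational $a'_1,\dotsc,a'_k\ge0$, at most $r$ of them non-zero, such that $\sum_ya'_yp_y=\sum_ya_yp_y$.
\end{proposition}

\chapter{Density Evolution by Quadrature for Arbitrary Kernel}\label{chap:quad}
\section{Introduction}
In this chapter, we introduce a distance between channels with two properties.
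A channel transform expands it by a factor of at most $\ell$.
Every channel is within $O(2^{-D})$ of an object described by $\poly(D)$ bits.

\section{Preliminaries}
\begin{definition}
A configuration $\mu$ is a finite family $(v_y)_y$ of vectors in $\mathbb{R}_+^q$.
Its mass is $\sum_y|v_y|$.
For $F:\mathbb{R}_+^q\to\mathbb{R}$, let $\mu(F):=\sum_yF(v_y)$.
A DMC $W$ is identified with the configuration of the vectors $(W(y\mid x)/q)_{x\in\mathcal{X}}$, which has mass $1$.
\end{definition}

For configurations $\mu_0,\dotsc,\mu_{\ell-1}$, let $\mathsf{T}_i(\mu_0,\dotsc,\mu_{\ell-1})$ be the configuration which contains, for every choice of $v^j\in\mu_j$ and every $u_0^{i-1}$, the vector
\begin{equation}\label{eq:T}
\Biggl(\sum_{u_{i+1}^{\ell-1}}\prod_{j=0}^{\ell-1}v^j_{g(u_0^{\ell-1})_j}\Biggr)_{u_i\in\mathcal{X}}.
\end{equation}
Since $g$ is a bijection, its mass is the product of the masses of the $\mu_j$.
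We write $\mu^{(i)}:=\mathsf{T}_i(\mu,\dotsc,\mu)$.
For a DMC, this is the subchannel $W^{(i)}$.

\begin{definition}
A test function is a function $F:\mathbb{R}_+^q\to\mathbb{R}$ with the following properties.
\begin{itemize}
\item[(t1)] $F(\lambda v)=\lambda F(v)$ for all $\lambda\ge0$.
\item[(t2)] For every $v$, the function $\zeta\mapsto F(v\circ(1+\zeta))$ on $(-1/2,1/2)^q$ extends holomorphically to $\Delta:=\{\zeta\in\mathbb{C}^q\mid\max_x|\zeta_x|<1/2\}$, with modulus at most $|v|$.
\item[(t3)] $|F(v)-F(w)|\le\sqrt{|v|\,|v-w|}$ whenever $0\le w\le v$.
\end{itemize}
Let $d(\mu,\mu')$ be the supremum of $|\mu(F)-\mu'(F)|$ over all test functions $F$.
\end{definition}

Let $h(v):=\sum_xv_x\ln(|v|/v_x)$, so that $I(W)=1-W(h)/\ln q$.
For $q=2$ and $t\in\mathbb{R}$, let
\begin{equation*}
F_t(v):=\sqrt{v_0v_1}\cos\bigl(t\ln(v_0/v_1)\bigr),
\end{equation*}
with $F_t(v):=0$ if $v_0v_1=0$.

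\begin{lemma}\label{lem:test}
The functions $\sqrt{v_xv_{x'}}$ for $x\ne x'$, $h/(3q)$, and $\mathrm{e}^{-2|t|}F_t$ are test functions.
\end{lemma}
\begin{proof}
Property (t1) is clear in all cases.

The extension of $\sqrt{v_xv_{x'}}$ has modulus at most $\frac32\sqrt{v_xv_{x'}}\le|v|$.
For $w\le v$,
\begin{equation*}
(\sqrt{v_xv_{x'}}-\sqrt{w_xw_{x'}})^2\le v_xv_{x'}-w_xw_{x'}\le|v|\,|v-w|.
\end{equation*}

For $h$, we may assume $|v|=1$.
The extension is
\begin{equation*}
\sum_xv_x(1+\zeta_x)\Bigl[\ln\frac1{v_x}+\Log\Bigl(1+\sum_{x'}v_{x'}\zeta_{x'}\Bigr)-\Log(1+\zeta_x)\Bigr],
\end{equation*}
of modulus at most $\frac32(\ln q+2\ln2)\le3q$.
Let $\eta(a):=-a\ln a$.
Since $\int_0^1\eta'(a)^2\mathrm{d}a=1$, one has $|\eta(a)-\eta(a')|\le\sqrt{|a-a'|}$ on $[0,1]$.
From $h(w)=\sum_x\eta(w_x)-\eta(|w|)$, it follows that $|h(v)-h(w)|\le(q+1)\sqrt{|v-w|}$.

In the extension of $F_t$, the argument of the cosine has imaginary part at most $2|t|$ in modulus, which gives (t2).
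In the open quadrant,
\begin{equation*}
\Bigl|\frac{\partial F_t}{\partial v_x}\Bigr|\le(1+2|t|)\frac{\partial\sqrt{v_0v_1}}{\partial v_x}.
\end{equation*}
Integration along the segment from $w$ to $v$ reduces (t3) to the first case.
\end{proof}

\section{Propagation of Errors}
\begin{lemma}\label{lem:lip}
If $\mu$ and $\mu'$ have mass at most $1$, then $d(\mu^{(i)},\mu'^{(i)})\le\ell\,d(\mu,\mu')$.
\end{lemma}
\begin{proof}
Let $F$ be a test function.
We change the arguments of $\mathsf{T}_i$ from $\mu$ to $\mu'$ one at a time.
Fix all arguments except the $j$-th.
The vectors~\eqref{eq:T} are linear in $v^j$ with non-negative coefficients.
Hence
\begin{equation*}
\mathsf{T}_i(\mu_0,\dotsc,\mu_{\ell-1})(F)=\mu_j(G),\qquad G(v):=\sum_aF(A_av),
\end{equation*}
where the $A_a$ are non-negative matrices.
Since masses multiply, $\sum_a|A_av|\le|v|$ for all $v\ge0$.
It suffices to show that $G$ is a test function.

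Property (t1) is clear.
For a non-negative matrix $A$, one has $A(v\circ(1+\zeta))=(Av)\circ(1+\zeta')$, where
\begin{equation*}
\zeta'_x:=\sum_{x'}\frac{A_{xx'}v_{x'}}{(Av)_x}\zeta_{x'}
\end{equation*}
if $(Av)_x>0$, and $\zeta'_x:=0$ otherwise.
Each such sum is a convex combination of components of $\zeta$.
Thus the linear map $\zeta\mapsto\zeta'$ sends $\Delta$ into itself, and $G(v\circ(1+\zeta))$ extends to $\Delta$ with modulus at most $\sum_a|A_av|\le|v|$.
Finally, the Cauchy--Schwarz inequality gives, for $w\le v$,
\begin{equation*}
|G(v)-G(w)|\le\sum_a\sqrt{|A_av|\,|A_a(v-w)|}\le\sqrt{|v|\,|v-w|}.\qedhere
\end{equation*}
\end{proof}
\noindent
The point of the lemma is that the domain $\Delta$ does not shrink under the transform.

\section{Compression of Configurations}
\begin{lemma}\label{lem:comp}
Let $\mu$ be a rational configuration of mass at most $1$, and let $D\ge1$ be an integer.
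In time polynomial in $D$ and the size of $\mu$, one can compute a configuration $\mathsf{C}_D(\mu)$ of mass at most $1$, consisting of $O(D^{2q-2})$ vectors with $O(D)$-bit entries, such that
\begin{equation*}
d(\mu,\mathsf{C}_D(\mu))\le(q+7)2^{-D}.
\end{equation*}
\end{lemma}
\begin{proof}
We modify $\mu$ in three steps, none of which increases the mass.

\textit{Truncation.}
In every vector $v$, replace the components smaller than $4^{-D}|v|$ by $0$, and discard zero vectors.
By (t3), this moves the configuration by at most $\sqrt q\,2^{-D}$.
Write each remaining vector as $a_yu_y$ with $a_y>0$ and $|u_y|=1$.
The non-zero components of $u_y$ are at least $4^{-D}$.

\textit{Quadrature.}
For such a vector $u$, obtain $c$ by rounding each non-zero component up to a power of $3/4$.
Vectors with the same $c$ form a cell.
Each component of $c$ takes $O(D)$ values.
The largest component is at least $1/q$, and hence takes $O(1)$ values.
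Thus there are $O(D^{q-1})$ cells.

In the cell of $c$, one has $|c|\le4/3$ and $u=c\circ(1+\zeta)$ with $|\zeta_x|\le1/4$, where $\zeta_x:=0$ if $c_x=0$.
Let $F$ be a test function, and let $P$ be the Taylor polynomial of total degree less than $D$ of the function in (t2) at $c$.
We regard $P$ as a polynomial in $u$.
Cauchy's estimate for $\lambda\mapsto F(c\circ(1+\lambda\zeta))$ on $|\lambda|<2$ gives
\begin{equation}\label{eq:taylor}
|F(u)-P(u)|\le\frac43\sum_{r\ge D}2^{-r}<3\cdot2^{-D}.
\end{equation}
On the hyperplane $|u|=1$, polynomials of degree less than $D$ are spanned by at most $D^{q-1}$ monomials.
By Proposition~\ref{prop:car}, we replace the weights $a_y$ in the cell by non-negative weights, at most $D^{q-1}$ of them non-zero, without changing $\sum_ya_yP(u_y)$ for any such polynomial.
In particular, the mass of the cell is unchanged.
The new weights do not depend on $F$.
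By (t1) and~\eqref{eq:taylor}, doing this in all cells moves the configuration by at most $6\cdot2^{-D}$.

\textit{Rounding.}
There remain $k=O(D^{2q-2})$ vectors.
Round all entries down to multiples of $2^{-B}$, where $B$ is the least positive integer with $2^B\ge qk4^D$.
By (t3), the configuration moves by at most $\sum_y\sqrt{|v_y|q2^{-B}}\le\sqrt{kq2^{-B}}\le2^{-D}$.
\end{proof}

\section{Complexity of Density Evolution}
For an index with expansion $b_1\dotsm b_n$, let $W_j:=W^{(b_1)\dotsm(b_j)}$ and
\begin{equation*}
\mu_0:=\mathsf{C}_D(W),\qquad\mu_j:=\mathsf{C}_D\bigl(\mu_{j-1}^{(b_j)}\bigr),\quad j=1,\dotsc,n.
\end{equation*}

\begin{theorem}\label{thm:add}
For every DMC and every fixed kernel, $\mu_0,\dotsc,\mu_n$ are computed in time $\poly(s,n,D)$, and
\begin{equation}\label{eq:add}
d(\mu_j,W_j)\le2(q+7)\ell^j2^{-D}.
\end{equation}
In particular, $I(W_n^{\langle i\rangle})$ and $Z(W_n^{\langle i\rangle})$ can be computed within $\epsilon$ in time $\poly(s,n,\log(1/\epsilon))$.
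\end{theorem}
\begin{proof}
The configuration $\mu_{j-1}^{(b_j)}$ has $O(D^{(2q-2)\ell})$ vectors with $O(D)$-bit entries, so every step takes polynomial time.
Lemmas~\ref{lem:lip} and~\ref{lem:comp} give
\begin{equation*}
d(\mu_j,W_j)\le\ell\,d(\mu_{j-1},W_{j-1})+(q+7)2^{-D},
\end{equation*}
which implies~\eqref{eq:add}.
By Lemma~\ref{lem:test}, the last statement follows with $D=O(n+\log(1/\epsilon))$.
\end{proof}

\section{Gaussian Channel}\label{sec:gauss}
The definition of $d$ and the proof of Lemma~\ref{lem:lip} remain valid when sums over outputs are replaced by integrals.
Only the initial configuration needs a separate argument.

\begin{proposition}
Let $W$ have inputs $\pm1$ and additive Gaussian noise of fixed rational variance $\sigma^2>0$.
A rational configuration $\mu$ of mass at most $1$ with $d(\mu,W)=O(2^{-D})$ can be computed in time $\poly(D)$.
Hence the last statement of Theorem~\ref{thm:add} holds for $W$.
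\end{proposition}
\begin{proof}
The vector of the output $y\in\mathbb{R}$ is
\begin{equation*}
v_y=\frac{\mathrm{e}^{-(y^2+1)/(2\sigma^2)}}{2\sqrt{2\pi\sigma^2}}\bigl(\mathrm{e}^{y/\sigma^2},\mathrm{e}^{-y/\sigma^2}\bigr).
\end{equation*}
Let $F$ be a test function and $a:=\sigma^2/3$.
By (t2), the function $F(\mathrm{e}^{y/\sigma^2},\mathrm{e}^{-y/\sigma^2})$ extends to the disc of radius $a$ around each real $y_0$, with modulus at most $2\cosh(y_0/\sigma^2)$.
Hence $y\mapsto F(v_y)$ extends to the strip $|\mathrm{Im}\,y|<a$ and tends to $0$ uniformly at its ends.
Its modulus has integral at most $M:=\mathrm{e}^{a^2/(2\sigma^2)}$ on every horizontal line.
For such a function, the trapezoidal rule with step $\tau$ has error at most $2M/(\mathrm{e}^{2\pi a/\tau}-1)$~\cite[Theorem~5.1]{TW}.

Take $\tau=a/D$ and the vectors $\tau v_{k\tau}$, $k\in\mathbb{Z}$.
Those with $|k\tau|>C\sqrt D$ have total mass $O(2^{-D})$ for a suitable constant $C$, and we discard them.
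We scale the others by $1-O(2^{-D})$ so that the mass is at most $1$, and approximate them from below as in the rounding step of Lemma~\ref{lem:comp}.
\end{proof}

\chapter{Relative Precision for Ar{\i}kan's Kernel}\label{chap:rel}
\section{Introduction}
Used directly, Theorem~\ref{thm:add} needs $D\approx\sqrt N$ to resolve a Bhattacharyya parameter of size $2^{-\sqrt N}$.
In this chapter, we remove this cost for Ar{\i}kan's kernel.
We assume $Z(W)>0$, since otherwise all subchannels are noiseless.
Then $Z(W)\ge2^{-s}$.

\begin{theorem}\label{thm:rel}
For every B-DMC $W$ with $Z(W)>0$ and every index $i$,
\begin{itemize}
\item[(a)] $\ln Z(W_n^{\langle i\rangle})$ can be computed within $\epsilon$ in time $\poly(s,n,\log(1/\epsilon))$;
\item[(b)] $\ln P_e(W_n^{\langle i\rangle})$ can be computed within $\epsilon$ in time $\poly(s,n,1/\epsilon)$.
\end{itemize}
\end{theorem}
\noindent
The proof also applies to the Gaussian channel of Section~\ref{sec:gauss}, with $s$ a constant such that $Z(W)\ge2^{-s}$.

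\section{Preliminaries}
Let $Y$ be the output of $W$ under the uniform input, and let
\begin{equation*}
z_W:=\frac{2\sqrt{W(Y\mid0)W(Y\mid1)}}{W(Y\mid0)+W(Y\mid1)}\in[0,1],\qquad L(z):=2\arccosh(1/z).
\end{equation*}
Then $Z(W)=\E[z_W]$, and $L(z_W)$ is the modulus of the log likelihood ratio (LLR).

\begin{definition}
The tilted LLR $\Lambda_W$ is the symmetric real random variable such that
\begin{equation*}
\E[f(|\Lambda_W|)]=\frac{\E[z_Wf(L(z_W));\,z_W>0]}{Z(W)}
\end{equation*}
for all $f\ge0$.
Its characteristic function is $\varphi_W(t):=\E[\cos(t\Lambda_W)]$.
\end{definition}
The definitions give
\begin{equation}\label{eq:basic}
P_e(W)=\frac{Z(W)}2\E[\mathrm{e}^{-|\Lambda_W|/2}],\quad
W(F_t)=\frac{Z(W)}2\varphi_W(t),\quad
\E\Bigl[\cosh\frac{\Lambda_W}2\Bigr]\le\frac1{Z(W)}.
\end{equation}
For $0<\theta\le1/2$, both $\cosh(\theta\Lambda)$ and $\Lambda^2$ are concave increasing functions of $\cosh(\Lambda/2)$, since $\sinh(2\theta a)/\sinh a$ and $a/\sinh a$ are non-increasing in $a>0$.
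With $x:=\ln(1/Z(W))$, Jensen's inequality and $\arccosh\mathrm{e}^x\le x+1$ therefore give
\begin{equation}\label{eq:jensen}
\E[\cosh(\theta\Lambda_W)]\le\cosh(2\theta(x+1)),\qquad\E[\Lambda_W^2]\le4(x+1)^2.
\end{equation}

At a variable node, the LLRs are added up to a known sign.
Hence $Z(W^{(1)})=Z(W)^2$, and $\Lambda_{W^{(1)}}$ is distributed as the sum of two independent copies of $\Lambda_W$.
In particular, $\varphi_{W^{(1)}}=\varphi_W^2$.

At a check node, the quantities $\tanh^2(L(z)/2)=1-z^2$ are multiplied.
Hence $z_{W^{(0)}}$ is distributed as
\begin{equation*}
z^-:=\sqrt{z^2+z'^2-z^2z'^2},
\end{equation*}
where $z$ and $z'$ are independent copies of $z_W$.
Since $z\le z^-\le z+z'$, one has $Z(W)\le Z(W^{(0)})\le2Z(W)$.

Let $\kappa(z,z'):=zz^-/(z^2+z'^2)\in[0,1]$.
Then $z^-=z\kappa(z,z')+z'\kappa(z',z)$ whenever $z^->0$.
By symmetry, for bounded or non-negative $f$,
\begin{equation}\label{eq:check}
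Z(W^{(0)})\,\E[f(|\Lambda_{W^{(0)}}|)]=2Z(W)\,\E_*[\kappa(z,z')f(L(z^-))].
\end{equation}
Here, under $\E_*$, the variables $z$ and $z'$ are independent, $L(z)$ is distributed as $|\Lambda_W|$, and $z'$ is distributed as $z_W$.

Fix an index with expansion $b_1\dotsm b_n$.
We write $Z_j$, $\Lambda_j$ and $\varphi_j$ for the quantities of $W_j=W^{(b_1)\dotsm(b_j)}$, and put
\begin{equation*}
x_j:=\ln(1/Z_j),\qquad X:=2n+s+2,\qquad\gamma:=\frac1{400X}.
\end{equation*}

\section{Evolution of Reliable Subchannels}
\subsection{Concentration of the tilted LLR}
\begin{lemma}\label{lem:mono}
For $0<\theta\le1/2$, one has $\E[\cosh(\theta\Lambda_{W^{(0)}})]\le\E[\cosh(\theta\Lambda_W)]$.
\end{lemma}
\begin{proof}
With $a=z^2$ and $b=z'^2$,
\begin{equation*}
\kappa^2=\frac{a(a+b-ab)}{(a+b)^2},\qquad\frac{\partial\kappa^2}{\partial a}=\frac{b(a+b-2ab)}{(a+b)^3}\ge0.
\end{equation*}
Thus the average of $\kappa$ over $z'$ is non-decreasing in $z$, while $\cosh(\theta L(z))$ is non-increasing.
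Their covariance is therefore non-positive.
Since $z^-\ge z$,
\begin{equation*}
\E_*[\kappa\cosh(\theta L(z^-))]\le\E_*[\kappa\cosh(\theta L(z))]\le\E_*[\kappa]\,\E[\cosh(\theta\Lambda_W)].
\end{equation*}
The claim follows from~\eqref{eq:check}, which for $f=1$ reads $Z(W^{(0)})=2Z(W)\E_*[\kappa]$.
\end{proof}

\begin{lemma}\label{lem:conc}
For $j=0,\dotsc,n$, one has $P(|\Lambda_j|>x_j/2)\le2Z_j^\gamma$.
\end{lemma}
\begin{proof}
If $x_j<X$, the right-hand side exceeds $1$.
Otherwise, let $j_0\le j$ be the first index with $x_{j_0}\ge X$.
Since $x_0<X$ and one step at most doubles $x$, one has $x_{j_0}\le2X$.
Let $k$ be the number of ones among $b_{j_0+1},\dotsc,b_j$.
A one doubles $x$, and a zero decreases it by at most $\ln2$.
Hence
\begin{equation*}
x_j\ge2^k(X-n\ln2)\ge2^kX/2.
\end{equation*}
Let $\theta:=4\gamma=1/(100X)$.
By~\eqref{eq:jensen} and $\cosh a\le\mathrm{e}^{a^2/2}$,
\begin{equation*}
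\E[\cosh(\theta\Lambda_{j_0})]\le\cosh(5\theta X)\le\mathrm{e}^{\theta X/8}.
\end{equation*}
This expectation is squared by a one, and by Lemma~\ref{lem:mono} it is not increased by a zero.
Therefore $\E[\cosh(\theta\Lambda_j)]\le\mathrm{e}^{2^k\theta X/8}\le\mathrm{e}^{\theta x_j/4}$.
Markov's inequality bounds the probability by $\mathrm{e}^{\theta x_j/4}/\cosh(\theta x_j/2)\le2\mathrm{e}^{-\gamma x_j}$.
\end{proof}

\subsection{Check nodes of reliable subchannels}
\begin{lemma}\label{lem:lin}
If $Z_j\le1/4$ and $b_{j+1}=0$, then for all real $t$,
\begin{equation*}
\Bigl|\frac{Z_{j+1}}{2Z_j}\varphi_{j+1}(t)-\varphi_j(t)\Bigr|\le7Z_j^\gamma(1+|t|).
\end{equation*}
\end{lemma}
\begin{proof}
Write $Z:=Z_j$.
By~\eqref{eq:check}, the left-hand side is at most
\begin{equation}\label{eq:diff}
\E_*\bigl[|\kappa\cos(tL(z^-))-\cos(tL(z))|\bigr].
\end{equation}
Consider the event that $L(z)\le x_j/2$ and $z'\le\sqrt Z$.
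By Lemma~\ref{lem:conc} and Markov's inequality, it fails with probability at most $2Z^\gamma+\sqrt Z$.

On the event, $z\ge\mathrm{e}^{-L(z)/2}\ge Z^{1/4}$, so that $z'^2/z^2\le\sqrt Z$.
Hence $\kappa\ge z^2/(z^2+z'^2)\ge1-\sqrt Z$.
From $\sinh^2(L(z)/2)=(1-z^2)/z^2$, one obtains $\sinh^2(L(z^-)/2)=r\sinh^2(L(z)/2)$, where
\begin{equation*}
r=\frac{(1-z'^2)z^2}{(z^-)^2}\ge\frac{1-Z}{1+\sqrt Z}=1-\sqrt Z.
\end{equation*}
The derivative of $\ln\sinh^2(L/2)$ with respect to $L$ is at least $1$.
Thus
\begin{equation*}
0\le L(z)-L(z^-)\le-\ln(1-\sqrt Z)\le2\sqrt Z.
\end{equation*}
This is also true for $z=1$, where both LLRs vanish.
Consequently, \eqref{eq:diff} is at most $2(2Z^\gamma+\sqrt Z)+\sqrt Z+2|t|\sqrt Z$, and the claim follows from $\sqrt Z\le Z^\gamma$.
\end{proof}

\begin{proposition}\label{prop:tail}
Assume $Z_j\le2^{-K}$, where $K\ge n+2$ and $\delta:=14\cdot2^{-\gamma(K-n)}\le1$.
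Let
\begin{equation*}
m:=2^{b_{j+1}+\dotsb+b_n},\qquad a:=\sum_{r>j,\ b_r=0}2^{b_{r+1}+\dotsb+b_n}.
\end{equation*}
Then, for all real $t$,
\begin{align}
|\ln Z_n-m\ln Z_j-a\ln2|&\le N\delta,\label{eq:tailZ}\\
|\varphi_n(t)-\varphi_j(t)^m|&\le N\delta(1+|t|).\label{eq:tailphi}
\end{align}
\end{proposition}
\begin{proof}
For $r\ge j$, one has $Z_r\le2^{n-K}\le1/4$.
Suppose $b_{r+1}=0$.
Lemma~\ref{lem:lin} at $t=0$ gives $Z_{r+1}/(2Z_r)\in[1-\delta/2,1]$.
Together with the lemma at general $t$, this yields
\begin{equation*}
|\ln Z_{r+1}-\ln Z_r-\ln2|\le\delta,\qquad|\varphi_{r+1}(t)-\varphi_r(t)|\le\delta(1+|t|).
\end{equation*}
If $b_{r+1}=1$, then $\ln Z_r$ is doubled and $\varphi_r(t)\in[-1,1]$ is squared.
Such a step at most doubles both accumulated errors.
The final errors are therefore at most $a\delta$ and $a\delta(1+|t|)$, and $a\le N$.
\end{proof}

\section{Bhattacharyya Parameter}
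In the following two proofs, we obtain error $O(\epsilon)$ with an absolute constant.
This suffices after rescaling $\epsilon$.

\begin{proof}[Proof of Theorem~\ref{thm:rel}(a)]
Choose an integer $K\ge s+n+3$ such that
\begin{equation}\label{eq:K}
\delta=14\cdot2^{-\gamma(K-n)}\le\frac{\epsilon^2}{24KN^2}.
\end{equation}
One can take $K=O(X(n+\log(X/\epsilon)))$.
By Theorem~\ref{thm:add}, compute estimates $\tilde Z_j$ of all $Z_j$ within $2^{-K-2}$.
Let $j_*$ be the first $j\ge1$ such that $b_j=1$ and $\tilde Z_j\le2^{-K-1}$.
If such a $j$ exists, we say that the path \textit{stops}.
Otherwise, let $j_*:=n$.
Define $m$ and $a$ as in Proposition~\ref{prop:tail} with $j=j_*$.

If the path stops, then $Z_{j_*}\le2^{-K}$, so that~\eqref{eq:tailZ} and~\eqref{eq:tailphi} hold.
If it does not, they hold trivially with $m=1$ and $a=0$.

We have $Z_0\ge2^{-s}$, and zeros do not decrease $Z$.
Hence $Z_j\ge2^{-K-2}$ as long as the path has not stopped.
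In either case,
\begin{equation}\label{eq:low}
Z_{j_*}\ge2^{-2K-4}.
\end{equation}
Apply Theorem~\ref{thm:add} again to compute $Z_{j_*}$ within $\epsilon2^{-2K-5}/N$.
Since $m\le N$, this determines $m\ln Z_{j_*}$ within $\epsilon$.
The integers $m$ and $a$ have at most $n+1$ bits, and~\eqref{eq:tailZ} completes the proof.
\end{proof}

\section{Error Probability}
\subsection{Integration of a high power}
The function $\min\{v_0,v_1\}$ is not analytic, so we smooth it and use the characteristic function.
Let
\begin{equation*}
w(t):=\frac2\pi\cdot\frac{\mathrm{e}^{-\epsilon^2t^2/2}}{1+4t^2}.
\end{equation*}
Then $\int w\le1$, $\int|t|w(t)\mathrm{d}t\le1/\epsilon$, and $\int_{|t|>T}w\le\mathrm{e}^{-\epsilon^2T^2/2}$.

\begin{lemma}\label{lem:int}
Let $T$ and $B$ be positive integers, let $m$ be a power of $2$, and let $P$ be a rational polynomial with $|P|\le1$ on $[-T,T]$.
Then $\int_{-T}^TP^mw$ can be computed within $O(2^{-B})$ in time polynomial in $T$, $B$, $\log m$, $\log(1/\epsilon)$ and the size of $P$.
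\end{lemma}
\begin{proof}
Suppose $m\ge2$.
Let $M:=m/2$, $u:=1-P^2$, and $S:=\{t\in[-T,T]\mid Mu(t)\le B\}$.
On $[-T,T]\setminus S$, one has $P^m=(1-u)^M\le\mathrm{e}^{-B}$.
On $S$, the polynomial
\begin{equation*}
Q:=\sum_{r=0}^{6B}\binom Mr(-u)^r
\end{equation*}
differs from $P^m$ by at most $\sum_{r>6B}B^r/r!\le\sum_{r>6B}(\mathrm{e}/6)^r\le2^{-B}$.
The size of $Q$ is polynomial in the stated parameters.
If $m=1$, take $Q:=P$ and $S:=[-T,T]$.

The set $S$ is a union of intervals whose endpoints are $\pm T$ or real roots of $Mu-B$.
Approximate these intervals from inside by rational ones, losing total length at most $2^{-B}$.
Replace the exponential in $w$ by a Taylor polynomial of degree $O(T^2+B)$, with error at most $2^{-B}$ on $[-T,T]$.
Since $|Q|\le2$ on $S$, each change costs $O(2^{-B})$.
It remains to integrate a polynomial divided by $1+4t^2$ over rational intervals.
Its antiderivative is a linear combination of a polynomial, $\arctan(2t)$ and $\ln(1+4t^2)$.
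\end{proof}

\subsection{Direct part}
\begin{proof}[Proof of Theorem~\ref{thm:rel}(b)]
We keep $K$, $j_*$ and $m$ from the proof of (a).
Let $\xi$ be a standard Gaussian variable independent of $\Lambda_n$, and let $J:=\E[\mathrm{e}^{-|\Lambda_n+\epsilon\xi|/2}]$.
The ratio of $J$ to $\E[\mathrm{e}^{-|\Lambda_n|/2}]$ lies between $\E[\mathrm{e}^{-\epsilon|\xi|/2}]\ge\mathrm{e}^{-\epsilon}$ and $\E[\mathrm{e}^{\epsilon|\xi|/2}]\le\mathrm{e}^\epsilon$.
By~\eqref{eq:basic} and part (a), it suffices to compute $J$ with relative error $O(\epsilon)$.

From $\mathrm{e}^{-|x|/2}=\frac2\pi\int\frac{\cos(tx)}{1+4t^2}\mathrm{d}t$, one has $J=\int\varphi_nw$.
Let $J_*:=\int\varphi_{j_*}^mw$.
We first show that $J_*$ approximates $J$ and is not too small.

If the path does not stop, then $J_*=J$.
Jensen's inequality and~\eqref{eq:basic} give
\begin{equation*}
J_*\ge\frac{\mathrm{e}^{-\epsilon}}{\E[\mathrm{e}^{|\Lambda_n|/2}]}\ge\frac{\mathrm{e}^{-\epsilon}Z_n}2\ge2^{-K-5}.
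\end{equation*}

If the path stops, then $b_{j_*}=1$, and hence $\varphi_{j_*}\ge0$ everywhere.
By~\eqref{eq:jensen} and~\eqref{eq:low}, $\E[\Lambda_{j_*}^2]\le(6K)^2$, so that $\varphi_{j_*}(t)\ge1-(6Kt)^2/2$.
For $|t|\le1/(6K\sqrt m)$, one therefore has $\varphi_{j_*}(t)^m\ge1/2$, and also $w(t)\ge1/2$.
Thus $J_*\ge1/(12KN)$.
By~\eqref{eq:tailphi} and~\eqref{eq:K},
\begin{equation*}
|J-J_*|\le2N\delta/\epsilon\le\epsilon J_*.
\end{equation*}

In both cases, it is enough to compute $J_*$ within $O(2^{-B})$ for a suitable $B=O(K+\log(1/\epsilon))$.
Let $T:=\lceil2\sqrt B/\epsilon\rceil$, so that the range $|t|>T$ contributes at most $2^{-B}$.
Let $\eta:=2^{-B}/N$.
Compute $\mu_{j_*}$ by Theorem~\ref{thm:add} with a sufficiently large $D=O(T+K+B)$.
By Lemma~\ref{lem:test}, \eqref{eq:basic} and~\eqref{eq:low}, the function $\mu_{j_*}(F_t)/\mu_{j_*}(F_0)$ is then within $\eta$ of $\varphi_{j_*}(t)$ for all $|t|\le T$.

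This function is a convex combination of $O(D^2)$ cosines.
Their frequencies are $O(D)$, because the entries of $\mu_{j_*}$ have $O(D)$ bits.
Taylor expansion gives a rational polynomial of size $\poly(D)$ which approximates it within $\eta$ on $[-T,T]$.
Divide this polynomial by $1+2\eta$, and call the result $P$.
On $[-T,T]$, one has $|P|\le1$ and $|P-\varphi_{j_*}|\le4\eta$.
Hence $|P^m-\varphi_{j_*}^m|\le4\cdot2^{-B}$, and Lemma~\ref{lem:int} completes the proof.
\end{proof}

\subsection{Converse part}
The next theorem shows that the error probability, unlike the Bhattacharyya parameter, cannot be computed to many digits, even in time polynomial in $N$.
It is analogous to the hardness of the total variation distance between product distributions~\cite{BGM}.

\begin{theorem}\label{thm:hard}
Unless $\mathrm{P}=\mathrm{NP}$, no algorithm computes $P_e(W_n^{\langle N-1\rangle})$ within $\epsilon$ for all symmetric B-DMCs in time $\poly(s,N,\log(1/\epsilon))$.
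\end{theorem}
\begin{proof}
Given a family $\mathcal{S}$ of triples of a set of $3r$ elements, it is NP-complete to decide whether $r$ of the triples cover the set~\cite{GJ}.
By adding disjoint triples on new elements, we may assume $r+1=N=2^n$.
Assign the first $3r$ primes to the elements.
Let $a_S$ be the product of the primes in $S$, and let $A$ be the product of all of them.
For $\lambda>0$, let $W$ be the symmetric B-DMC whose pairs $(W(y\mid0),W(y\mid1))$ are
\begin{equation*}
(a_S,1),\ (1,a_S)\quad(S\in\mathcal{S}),\qquad(\lambda A,1),\ (1,\lambda A),
\end{equation*}
divided by $c(\lambda):=\lambda A+1+\sum_S(a_S+1)$.
The last subchannel is equivalent to the $N$-fold repetition of $W$.
Hence $f(\lambda):=2c(\lambda)^NP_e(W_n^{\langle N-1\rangle})$ is a sum, over sequences of $N$ outputs, of terms
\begin{equation*}
\min\{\alpha\lambda^j,\alpha'\lambda^{j'}\}.
\end{equation*}
Here $\alpha,\alpha'\le A^N$ are positive integers, and $j$ and $j'$ count the uses of the last two outputs.

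Restrict $\lambda$ to $|\lambda-1|\le1/(4NA^N)$.
A term with $\alpha\ne\alpha'$ or $j=j'$ is a single monomial on this interval.
Any other term is a monomial on each half of the interval, and its derivative strictly decreases at $\lambda=1$.
In such a term, suppose $j>j'$.
Then $A^{j-j'}$ divides a product of at most $N-j\le r$ of the numbers $a_S$.
Thus $r$ triples cover the set.
The case $j<j'$ is symmetric.
Conversely, a cover gives the term $\min\{\lambda A,A\}$.

Therefore $f$ is a polynomial of degree at most $N$ on each half of the interval, and the two polynomials coincide if and only if there is no cover.
They are determined by the values of $f$ at $N+1$ equally spaced points in each half.
These values are rational numbers with known denominators of polynomial length.
Polynomially many digits of $P_e$ determine them exactly.
\end{proof}

\chapter{Polar Codes and their Construction}\label{chap:con}
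\section{Introduction}
A list of all information variables has length proportional to $N$.
A faster construction must therefore describe the code more compactly.
We consider two descriptions: a membership test, and a list of intervals.

\section{Construction in Polylogarithmic Time}
In this section, $W$ is a B-DMC with $Z(W)>0$, and the kernel is Ar{\i}kan's.
\begin{definition}
A set $\mathcal{A}$ is $\epsilon$-optimal if $U(\mathcal{A})\le\mathrm{e}^\epsilon U(\mathcal{A}')$ for every $\mathcal{A}'$ with $|\mathcal{A}'|=|\mathcal{A}|$.
\end{definition}

\begin{theorem}\label{thm:con}
There is a total order $\preceq$ on $\{0,\dotsc,N-1\}$, determined by $W$, $n$ and $\epsilon$, such that every set $\mathcal{A}_k:=\{i\mid i\preceq k\}$ is $\epsilon$-optimal and the following hold.
\begin{itemize}
\item[(a)] Given $i$ and $k$, one can decide whether $i\in\mathcal{A}_k$ in time $\poly(s,n,1/\epsilon)$.
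\item[(b)] Let $0<R<R+\delta\le1$, $N\delta\ge4$ and $\beta\in(0,1/2)$.
A randomized algorithm finds, with probability at least $1-\beta$, an index $k$ with $R\le|\mathcal{A}_k|/N\le R+\delta$, in time $\poly(s,n,1/\epsilon,1/\delta,\log(1/\beta))$.
\item[(c)] The set $\mathcal{A}_k$ of any prescribed size can be listed in time $N\poly(s,n,1/\epsilon)$.
\end{itemize}
If optimality refers to the sum of Bhattacharyya parameters, then $1/\epsilon$ can be replaced by $\log(1/\epsilon)$ throughout.
\end{theorem}
\begin{proof}
Let $p_i$ be the estimate of $\ln P_e(W_n^{\langle i\rangle})$ within $\epsilon/2$ which Theorem~\ref{thm:rel}(b) produces.
Order the pairs $(p_i,i)$ lexicographically.
Then $\mathcal{A}_k$ minimizes $\sum_{i\in\mathcal{A}}\mathrm{e}^{p_i}$ among sets of its size, so it is $\epsilon$-optimal.
Part (a) needs two estimates, and part (c) follows by sorting.

For (b), draw $M$ independent uniform indices, and let $k$ be the $\lceil(R+\delta/2)M\rceil$-th smallest of them.
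If $|\mathcal{A}_k|<RN$, then at least $(R+\delta/2)M$ samples have rank less than $RN$.
Each sample does so with probability at most $R$.
If $|\mathcal{A}_k|>(R+\delta)N$, then fewer than $(R+\delta/2)M$ samples have rank at most $(R+\delta)N$.
Each sample does so with probability at least $R+3\delta/4$.
By Hoeffding's inequality, the algorithm fails with probability at most $2\mathrm{e}^{-M\delta^2/8}$.

The last statement follows in the same way from Theorem~\ref{thm:rel}(a).
\end{proof}

Every achievability bound obtained through~\eqref{eq:union} thus holds for these codes up to the factor $\mathrm{e}^\epsilon$.
This includes the rate-dependent speed of polarization in~\cite{Mori} and the bounds on the gap to capacity in~\cite{GX}, \cite{HAU}.

\section{Listing the Information Set in Sublinear Time}
For an arbitrary kernel, Theorem~\ref{thm:add} gives a polylogarithmic-time membership test for codes defined by a threshold $2^{-\poly(n)}$ on the computed value of $Z$ or of $H:=1-I$.
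To list such a code quickly, we skip subtrees which are already polarized, as in the latency analysis of~\cite{MHCG}.
We use the following theorem of B{\l}asiok, Guruswami, Nakkiran, Rudra and Sudan.

\begin{proposition}\cite{BGNRS}\label{prop:strong}
Let $q$ be prime, let $W$ be a symmetric channel on $\mathbb{F}_q$, and let $g(u)=uG$ for an invertible matrix $G$ of which no column permutation is upper triangular.
For every $\rho\in(0,1)$, there are $C<\infty$ and $\lambda\in(0,1)$ such that, for every $j$, at most a fraction $C\lambda^j$ of the subchannels of depth $j$ have $H\in(\rho^j,1-\rho^j)$.
\end{proposition}

\begin{theorem}\label{thm:sub}
Fix a DMC $W$ and a matrix $G$ as in Proposition~\ref{prop:strong}, and an integer $a\ge1$.
Let $\tau:=N^{-a}$.
There is $c>0$ such that, in time $O(N^{1-c})$, one can list intervals whose union $\mathcal{A}$ satisfies
\begin{equation*}
\{i\mid H(W_n^{\langle i\rangle})\le\tau/2\}\subseteq\mathcal{A}\subseteq\{i\mid H(W_n^{\langle i\rangle})\le\tau\}.
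\end{equation*}
\end{theorem}
\begin{proof}
Assume $N\ge3$, and let $\eta:=\tau/(8N)$.
Traverse the tree of subchannels from the root, and compute at each visited node an estimate $\tilde H$ within $\eta$.
By Theorem~\ref{thm:add}, each node costs $\poly(n)$.
Accept a leaf if and only if $\tilde H\le3\tau/4$.
At an inner node, accept all leaves below it if $\tilde H\le4\eta$, reject them all if $\tilde H\ge1-4\eta$, and otherwise visit its children.

By the chain rule, one transform multiplies each of $H$ and $1-H$ by at most $\ell$.
Hence leaves accepted at an inner node have $H\le5\eta N<\tau$.
Leaves rejected at an inner node have $H\ge1-5\eta N>\tau/2$.
This proves the inclusions.

A node whose children are visited has $H\in(3\eta,1-3\eta)$.
Let $\rho:=\ell^{-2(a+2)}$.
For $j\ge n/2$, one has $\rho^j\le N^{-a-2}\le3\eta$.
By Proposition~\ref{prop:strong}, the number of such nodes of depth $j$ is at most $CN\lambda^{n/2}$.
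There are $O(\sqrt N)$ nodes of smaller depth.
The total time is therefore $(\sqrt N+N\lambda^{n/2})\poly(n)$.
\end{proof}

\backmatter
\chapter*{Summary}
Density evolution with quadrature evaluates any subchannel of any DMC, for any fixed kernel, in time polynomial in $\log N$ and in the number of digits.
For Ar{\i}kan's kernel, the Bhattacharyya parameter and the error probability of every subchannel are obtained with prescribed relative error in time polynomial in $\log N$.
Both classical construction criteria can thus be met, up to a factor arbitrarily close to $1$, with polylogarithmic work per index.

The optimality concerns the union bound, rather than the exact block error probability.
Relative precision has been proved only for Ar{\i}kan's kernel.
The degrees of the polynomials, which grow with $q$ and $\ell$, have not been optimized.

\end{document}
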